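\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\proj}{Proj}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mg}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\Mc}[1]{\overline{M}_{#1}}

\begin{document}
\title{Hassett's spaces as log canonical models, via the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid in every genus and characteristic, of Fedorchuk's theorem that each moduli space of weighted stable curves is a log canonical model of $\Mg{g,n}$.
\end{abstract}
\maketitle

\section{Introduction}

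In \cite{Fed}, Fedorchuk realized every one of Hassett's moduli spaces $\Mc{g,\A}$ as a log canonical model of $\Mg{g,n}$. His theorem answered \cite[Problem 7.1]{Has}, after the genus $0$ results of \cite{Sim}, \cite{AS} and \cite{FS}. Its main content is that a certain divisor $A$ on $\Mc{g,\A}$ is ample. We deduce this from one application of the Hodge index theorem (Theorem \ref{T:ample}), and so recover the full statement (Theorem \ref{T:main}).

Throughout, $\A=(a_1,\dots,a_n)$ is a vector of rational numbers with $0<a_i\leq 1$ and $2g-2+\sum a_i>0$. A connected nodal curve $C$ of genus $g$ with smooth marked points $p_1,\dots,p_n$ is \emph{$\A$-stable} if $\omega_C(\sum a_ip_i)$ is ample and no point of $C$ carries total weight greater than $1$. These curves form a smooth proper Deligne--Mumford stack $\Mg{g,\A}$ with projective coarse space $\Mc{g,\A}$ \cite[Theorem 2.1]{Has}. Let $\pi\colon \cC_\A\to\Mg{g,\A}$ be the universal curve, with sections $\sigma_i$ and relative dualizing class $\omega$. Following \cite{Fed}, put
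\[
L=\omega+\sum a_i\sigma_i,\qquad A=\pi_*\Bigl(L\cdot\bigl(\omega+\sum\sigma_i\bigr)\Bigr).
\]

Fedorchuk shows that all small perturbations of $A$ are nef. He argues by induction on dimension, handles coincident sections by means of replacement morphisms, and treats genus $0$ separately, using generators of the N\'eron--Severi group. Moon \cite{Moon0,Moon} proves the ampleness of a related divisor by a similar induction, adding Seshadri's criterion and an inequality of Cornalba in positive genus. In characteristic $0$, the ampleness of $A$ can also be derived from the much deeper theorem of Patakfalvi and Xu on the CM line bundle \cite{PX}.

Our argument is as follows. The pullback of $A$ to $\Mg{g,n}$ is the pushforward of a product $M\cdot N$ of \emph{two nef} divisors, where $M$ is the pullback of $L$ and $N$ is the log dualizing class. On each component of a one-parameter family that survives the reduction of weights, the Hodge index theorem bounds $M\cdot N$ from below by a fixed positive multiple of $N^2$. But $N^2$ is the degree of the ample class $\kappa_1$ on the moduli space of that component, and the surviving components determine the $\A$-stable curve. Hence $A$ is ample. This estimate covers all genera and all boundary strata at once, with no perturbation, no induction over the boundary, and no separate case for coincident sections.

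We work over an algebraically closed field of any characteristic. Divisor classes have rational coefficients, so that classes on a moduli stack descend to its coarse space, where ampleness is understood. The positivity results that we quote concern only unpointed curves:
\begin{enumerate}
\item[(a)] For $g\geq 2$, the class $\kappa=12\lambda-\Delta$ is ample on $\Mc{g}$ \cite{Mum,Cor}.
\item[(b)] The class $\lambda$ is nef: $\deg p_*\omega_{X/B}\geq 0$ for every family $p\colon X\to B$ of nodal curves over a complete curve.
\end{enumerate}
Here $\lambda$ is the Hodge class and $\Delta$ is the total boundary. Both facts are classical and are also used in \cite{Fed}. (One gets (b) from (a) by reducing to generically smooth stable families, where $12\lambda=\kappa+\Delta$, with $\kappa=0$ in genus $1$.)

\section{Positivity on fibered surfaces}\label{S:positivity}

In this section and the next, $B$ is a smooth projective curve. The proof of ampleness rests on the following inequality. For earlier uses of the Hodge index theorem on families of pointed curves, see \cite[Section 5]{AFSW}, where the method is attributed to Harris.

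\begin{lemma}\label{L:hodge}
Let $Y$ be an integral projective surface fibered over $B$, with fiber class $F$. Let $M$ and $N$ be nef $\QQ$-Cartier divisors on $Y$, of fiber degrees $\ell=M\cdot F\geq 0$ and $d=N\cdot F>0$. Then
\[
M\cdot N\geq \frac{\ell}{2d}\,N^2.
\]
\end{lemma}
\begin{proof}
Nef divisors intersect non-negatively, so we may assume $\ell>0$. The class $dM-\ell N$ is orthogonal to $F$, while $F^2=0$ and $F\not\equiv 0$. The Hodge index theorem, applied on a resolution of $Y$, gives $(dM-\ell N)^2\leq 0$. Thus $2d\ell\,(M\cdot N)\geq d^2M^2+\ell^2N^2\geq \ell^2N^2$.
\end{proof}

The next statement is due to Koll\'ar \cite[Corollary 4.6 and Proposition 4.7]{Kol}. We include a direct proof. The reduction to sections, sorted by their self-intersection, comes from \cite[Proposition 2.1]{Fed}, and the filtration of the Hodge bundle is a standard variant of Arakelov's Wronskian argument \cite{Ara}.

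\begin{prop}\label{P:nef}
The divisor $L$ is nef on $\cC_\A$.
\end{prop}
\begin{proof}
A map $B\to\cC_\A$ is an $\A$-stable family over $B$ with one more section $T$, and we must show that $L\cdot T\geq 0$. After a finite base change, the components of the generic fiber and the branches of its nodes are defined over the function field of $B$. Normalize a component of the total space containing $T$, take the minimal resolution of its $A_k$ singularities (which is crepant), and lift $T$. We obtain a generically smooth nodal family $p\colon X\to B$ with $X$ smooth, on which $L$ has positive fiber degree and takes the form
\[
L=\omega+\sum_j b_j\Sigma_j,\qquad 0<b_j\leq 1.
\]
Here $\omega=\omega_{X/B}$, the $\Sigma_j$ are distinct sections, and $b_j$ is the total weight carried by $\Sigma_j$, or $1$ if $\Sigma_j$ comes from a node. By adjunction, $\omega\cdot T=-T^2$.

If $T^2\leq 0$, then $L\cdot T\geq (b-1)T^2\geq 0$, where $b\in[0,1]$ is the coefficient of $T$ in $\sum b_j\Sigma_j$.

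Suppose $T^2>0$, so that $T$ is nef. The sheaves $V_k=p_*(\omega(-kT))$, $k\geq 0$, form a finite filtration of $p_*\omega$. The quotient $V_k/V_{k+1}$ embeds in the line bundle $\omega(-kT)|_T$, of degree $-(k+1)T^2<0$. By (b), this forces $p_*\omega=0$. So the fibers have genus $0$, and $\sum b_j>2$. Number the sections so that the integers $x_j=\Sigma_j\cdot T\geq 0$ are non-decreasing. Since $b_1\leq 1$,
\[
\sum b_jx_j\geq b_1x_1+(2-b_1)x_2\geq x_1+x_2.
\]
Hence $L\cdot T\geq(\omega+\Sigma_1+\Sigma_2)\cdot T$, and it is enough to find a nonzero section of $\omega(\Sigma_1+\Sigma_2)$. Take the relative form $du/u$, where $u$ is a coordinate on the generic fiber with zero at $\Sigma_1$ and pole at $\Sigma_2$. It has no vertical poles: the fibers are reduced, so at the generic point of a fiber component $u=t^kw$, with $t$ a local parameter on $B$ and $w$ a unit, and then $du/u=dw/w$.
\end{proof}

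\section{Ample divisors on $\Mg{g,\A}$}

\subsection{Tautological classes}
Let $\pi\colon\cC\to\Mg{g,n}$ be the universal Deligne--Mumford stable curve. Set
\[
N=\omega+\sum\sigma_i,\qquad \kappa_1=\pi_*(N^2)=12\lambda-\Delta+\psi,
\]
where $\psi=\sum\psi_i$ is the sum of the cotangent classes. The divisor $N$ is $\pi$-ample and trivial along each $\sigma_i$. It is nef by Proposition \ref{P:nef} with all weights equal to $1$. We recall how this gives a result of Cornalba \cite{Cor}.

\begin{lemma}\label{L:kappa}
The class $\kappa_1$ is ample on $\Mc{g,n}$.
\end{lemma}
\begin{proof}
This holds on the point $\Mc{0,3}$, on the curve $\Mc{1,1}$, where $\deg\kappa_1=1/24$, and on $\Mc{g}$ by (a). Under the identification $\Mg{g,n+1}=\cC$ one has $\psi_{n+1}=N$ and $\kappa_1=\pi^*\kappa_1+N$ \cite[Section 1]{AC}. If $\kappa_1$ is ample on the base, then $\pi^*\kappa_1+\epsilon N$ is ample for small $\epsilon>0$, and remains so after adding the nef class $(1-\epsilon)N$.
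\end{proof}

\subsection{The reduction morphism}
For $S\subset\{1,\dots,n\}$, write $a_S=\sum_{i\in S}a_i$, and call $S$ \emph{light} if $|S|\geq 2$ and $a_S\leq 1$. A \emph{light tail} of a stable curve is a connected subcurve of genus $0$ that meets the rest of the curve in one node and is marked by a light set. For light $S$, let $\Delta_S\subset\Mg{g,n}$ be the divisor of curves having a tail marked by $S$, and let $E_S\subset\cC$ be the divisor swept out by these tails.

By \cite[Theorem 4.1]{Has}, there is a birational morphism $f\colon\Mg{g,n}\to\Mg{g,\A}$ that collapses each maximal light tail, with its markings, to its point of attachment. The corresponding map $\rho\colon\cC\to f^*\cC_\A$ contracts the divisors $E_S$ and is an isomorphism elsewhere. Let $M$ be the pullback of $L$ to $\cC$. It is nef, and it has degree $0$ on a component of a fiber exactly when that component is collapsed.

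\begin{lemma}\label{L:pullback}
We have
\[
f^*A=\pi_*(M\cdot N)=\kappa_1-\sum_{S\ \mathrm{light}}(|S|-1)(1-a_S)\Delta_S.
\]
\end{lemma}
\begin{proof}
The classes $N$ and $\rho^*(\omega+\sum\sigma_i)$ differ by a combination of the $E_S$, and $\rho_*E_S=0$. The first equality therefore follows from the projection formula.

Likewise, $M=\omega+\sum a_i\sigma_i-\sum c_SE_S$ for some $c_S\in\QQ$. A general tail $R$ in $E_S$ has $M\cdot R=0$ and $\omega\cdot R=E_S\cdot R=-1$, so $c_S=1-a_S$. Now multiply by $N$ and push forward, using $N\cdot\sigma_i=0$ and $N\cdot R=|S|-1$.
\end{proof}

\subsection{Ampleness}

\begin{theorem}\label{T:ample}
The divisor $A$ is ample on $\Mc{g,\A}$.
\end{theorem}
\begin{proof}
Fix an ample divisor $H$ on $\Mc{g,\A}$. We will find $\epsilon>0$ such that $A-\epsilon H$ is nef.

For each dual graph $\Gamma$ of a stable $n$-pointed curve of genus $g$, gluing followed by $f$ defines a morphism
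\[
f_\Gamma\colon\Mg{\Gamma}=\prod_v\Mg{g_v,n_v}\longrightarrow\Mc{g,\A},
\]
where $v$ runs over the vertices of $\Gamma$. Let $\ell_v\geq 0$ and $d_v>0$ be the degrees of $M$ and $N$ on the subcurve indexed by $v$; they depend only on $\Gamma$ and $v$. Let $\kappa_{1,v}$ be the class $\kappa_1$ of the factor indexed by $v$, and put
\[
G_\Gamma=\sum_v\frac{\ell_v}{2d_v}\,\kappa_{1,v}.
\]
The subcurves with $\ell_v=0$ lie in light tails, so the $\A$-stable curve does not depend on their moduli. Thus $f_\Gamma$ factors through the projection to $\prod_{\ell_v>0}\Mc{g_v,n_v}$. By Lemma \ref{L:kappa}, $G_\Gamma$ is the pullback of an ample class on this same product. Hence $G_\Gamma-\epsilon f_\Gamma^*H$ is nef for all small $\epsilon>0$. Choose one $\epsilon$ that works for the finitely many graphs $\Gamma$.

The images of the open substacks $\prod_v\mathcal{M}_{g_v,n_v}$ cover $\Mc{g,\A}$. So every irreducible curve in $\Mc{g,\A}$ is, for some $\Gamma$, the image of a map $B\to\Mg{\Gamma}$ given by generically smooth stable pointed families $Y_v\to B$. The $Y_v$ are the normalized components of the glued family, and $N$ pulls back to the log dualizing class of each $Y_v$. In particular, $(N^2)_{Y_v}=\kappa_{1,v}\cdot B$. Lemmas \ref{L:pullback} and \ref{L:hodge} now give
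\[
f_\Gamma^*A\cdot B=\sum_v(M\cdot N)_{Y_v}\geq\sum_v\frac{\ell_v}{2d_v}(N^2)_{Y_v}=G_\Gamma\cdot B\geq\epsilon\,f_\Gamma^*H\cdot B.
\]
Therefore $A-\epsilon H$ is nef, and $A$ is the sum of a nef and an ample divisor.
\end{proof}

\section{Log canonical models of $\Mg{g,n}$}

The passage from Theorem \ref{T:ample} to the log canonical model is the same as in \cite{Fed}. Set
\[
D=K_{\Mg{g,n}}+\sum_{i<j:\ a_i+a_j\leq 1}(a_i+a_j)\Delta_{\{i,j\}}+\Delta_{\mathrm{rest}},
\]
where $\Delta_{\mathrm{rest}}$ is the sum of all the other boundary divisors. The boundary of the smooth stack $\Mg{g,n}$ has normal crossings and its coefficients here lie in $(0,1]$, so the pair is log canonical.

\begin{theorem}[{Fedorchuk \cite[Theorem 2]{Fed}}]\label{T:main}
For every $g$ and $\A$,
\[
\Mc{g,\A}\cong\proj\bigoplus_{m\geq 0}H^0\bigl(\Mg{g,n},mD\bigr),
\]
where, as usual, $m$ runs over sufficiently divisible integers.
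\end{theorem}
\begin{proof}
The formula $K_{\Mg{g,n}}=13\lambda-2\Delta+\psi$ (see \cite[Section 3.3.1]{Has}) says that $K_{\Mg{g,n}}+\Delta=\kappa_1+\lambda$. Hence
\[
D=\kappa_1+\lambda-\sum_{S\ \mathrm{light},\ |S|=2}(1-a_S)\Delta_S.
\]
Collapsing rational tails does not change the Hodge bundle, so $f^*\lambda=\lambda$. By Lemma \ref{L:pullback},
\[
D=f^*(A+\lambda)+E,\qquad E=\sum_{S\ \mathrm{light},\ |S|\geq 3}(|S|-1)(1-a_S)\Delta_S.
\]
The divisor $E$ is effective. It is also $f$-exceptional, because $f$ forgets the $|S|-2>0$ moduli of a tail marked by $S$.

For $m$ sufficiently divisible, sections can be computed on the coarse spaces, where $f$ induces a birational morphism of normal projective varieties. Adding an effective exceptional divisor to a pullback does not change its sections \cite[Lemma 7.11]{Deb}. Thus, compatibly with multiplication,
\[
H^0\bigl(\Mg{g,n},mD\bigr)=H^0\bigl(\Mc{g,\A},m(A+\lambda)\bigr).
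\]
Since $A+\lambda$ is ample by Theorem \ref{T:ample} and (b), the theorem follows.
\end{proof}

\section{Other divisors on $\Mg{g,\A}$}

Besides $A$, the divisors shown to be nef in \cite[Theorem 1]{Fed} are $\sigma_i^*L$ and $\pi_*(L^2)$. They play no part in the proof above, but their positivity follows from it, and the second is even ample. In characteristic $0$, this ampleness is a special case of \cite{PX}.

\begin{cor}
On $\Mc{g,\A}$, the divisors $\sigma_i^*L$ are nef and $\pi_*(L^2)$ is ample.
\end{cor}
\begin{proof}
The first claim is immediate from Proposition \ref{P:nef}. For the second, take a small rational $\epsilon>0$ and set $a_i'=(a_i-\epsilon)/(1-\epsilon)\leq a_i$. The family $\cC_\A$ is still stable for the weights $a_i'$, so $L'=\omega+\sum a_i'\sigma_i$ is nef on it. Then $\pi_*(L\cdot L')$ is nef, since its degree on a curve is the product of two nef divisors on a surface. Finally, $L=\epsilon(\omega+\sum\sigma_i)+(1-\epsilon)L'$, so
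\[
\pi_*(L^2)=\epsilon A+(1-\epsilon)\,\pi_*(L\cdot L')
\]
is ample by Theorem \ref{T:ample}.
\end{proof}

\end{document}
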